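\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\DeclareMathOperator{\Var}{Var}

\title{Duality solutions to the hard-congestion model via sticky rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the existence of duality solutions to the hard-congestion model on the real line, a theorem of Chaudhuri, Mehmood, Perrin and Zatorska. Their viscous approximation is replaced by finitely many sticky rods, for which the estimates come from examining a single collision. Our hypotheses are explicit and cover all the data that their proof covers. Apart from a condition at infinity, they are necessary for a solution whose velocity gradient is bounded above. The same compactness argument also recovers the hard-congestion limit of the dissipative Aw--Rascle system.
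\end{abstract}

\section{Introduction}

This note concerns the hard-congestion model on $(0,T)\times\R$,
\begin{subequations}\label{HC}
\begin{align}
&\pt\rho+\px(\rho u)=0,\\
&\pt m+\px(mu)=0,\qquad m=\rho u+\px\pi,\\
&0\le\rho\le1,\qquad \pi\ge0,\qquad (1-\rho)\pi=0.
\end{align}
\end{subequations}
Here $\rho$ is a density, $u$ a velocity, and $\pi$ a potential that can be positive only where the density is maximal. The model comes from work of Maury \cite{Mau} and of Lefebvre-Lepot and Maury \cite{LM} on granular flows. Perrin and Westdickenberg \cite{PW} constructed Lagrangian solutions of finite mass. On the torus, Mehmood \cite{Meh} obtained weak solutions as limits, for $\gamma_n\to\infty$, of the dissipative Aw--Rascle system
\begin{equation}\label{AR}
\pt\rho_n+\px(\rho_nu_n)=0,\qquad \pt(\rho_nw_n)+\px(\rho_nw_nu_n)=0,\qquad w_n=u_n+\px\rho_n^{\gamma_n}.
\end{equation}
A singular offset function in place of the power law is treated in \cite{CNPZ}.

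If $\px\pi$ is only a measure and $u$ has jumps, the flux $mu$ has no distributional meaning. Chaudhuri, Mehmood, Perrin and Zatorska \cite{CMPZ} therefore read the equation for $m$ in the duality sense of Bouchut and James \cite{BJ}, and proved existence by letting $n\to\infty$ in \eqref{AR}. Their argument needs global smooth solutions of \eqref{AR}, obtained by following \cite{BH}, then several maximum principles and a compensated compactness lemma. The existence proof below needs none of these.

The statement requires some care. Theorem~1.1 of \cite{CMPZ} is worded for arbitrary $0\le\rho^0\le1$, $m^0\in\M_{loc}$ and $\pi^0\in BV_{loc}$. Taken literally it is false: there is no solution if $\rho^0=0$ and $m^0\neq0$ (Section~\ref{sec:final}). It has to be read with the hypotheses of its precise version, \cite[Theorem~1.12]{CMPZ}, which ask for a well-prepared approximating sequence of data. We prove it under weaker hypotheses, placed on the data themselves.

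\begin{theorem}\label{thm:main}
Let $T>0$, $0\le\rho^0\le1$, $m^0\in\M_{loc}(\R)$ and $\pi^0\in BV_{loc}(\R)$. Suppose that, for some $u^0\in L^\infty(\R)$ and some constant $L\ge0$,
\begin{gather}
m^0=\rho^0u^0+\px\pi^0,\qquad \pi^0\ge0,\qquad (1-\rho^0)\pi^0=0,\tag{C1}\label{C1}\\
\px u^0\le L\,\one_{\{\pi^0=0\}}\quad\text{in }\D'(\R),\tag{C2}\label{C2}\\
\rho^0u^0\in L^1(\R)\quad\text{or}\quad \int_\R(1-\rho^0)\,dx=\infty.\tag{C3}\label{C3}
\end{gather}
Then \eqref{HC} has a duality solution with these data, in the sense of Definition~\ref{def:sol}. Its velocity satisfies $|u|\le\|u^0\|_{L^\infty}$ and $\px u\le L$.
\end{theorem}

The proof has three steps.
\begin{itemize}
\item \textbf{Approximate solutions.} We cut the initial density into rods of equal mass, which stick when they collide. The potential at a contact is its initial value plus the impulse that has passed through it. The discrete $\rho$ and $m$ are then transported exactly by the interpolated velocity.
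\item \textbf{Uniform estimates.} A collision slows down the rods on the left and speeds up those on the right. This one fact gives the bound on $\px u$, the sign of $\pi$ and the relation $(1-\rho)\pi=0$.
\item \textbf{Passage to the limit.} The linear stability theorem of \cite{BJ}, which is also used in \cite{CMPZ}, gives the limits of $\rho$ and $m$. One integration by parts identifies the products $\rho u$ and $\rho\pi$.
\end{itemize}

Sticky approximations are classical. See Brenier and Grenier \cite{BG} for pressureless gases, and Bouchut et al.\ \cite{BBCR} and Berthelin \cite{Ber} for sticky blocks under a density constraint. The closest work is that of Perrin \cite{Per}, where the same rods, quantile sampling and contact impulses lead, through a Lagrangian limit, to distributional solutions of the constrained Euler equations. There the data have compact support and no initial potential, and the one-sided bound is $\px u\le1/t$, which lacks the time integrability needed for duality solutions. We add to this scheme an initial potential and a one-sided bound that holds down to $t=0$, and we observe that it yields exact duality solutions of the two transport equations. The piecewise constant density is the one used in follow-the-leader schemes \cite{DFR}. The integration by parts is an elementary case of \cite[Lemma~5.1]{Lio}.

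\subsection{Duality solutions}

Write
\[
\mathcal S_\M=C([0,T];\M_{loc,w}(\R)),\qquad \mathcal S_L=C([0,T];L^\infty_{w^*}(\R)),\qquad \mathcal T_{BV}=L^\infty(0,T;BV_{loc}(\R)).
\]
Let $a\in L^\infty((0,T)\times\R)$ satisfy $\px a\le\alpha(t)$ with $\alpha\in L^1(0,T)$. A locally Lipschitz solution $p$ of $\pt p+a\px p=0$ on $[0,\tau]\times\R$ is \emph{reversible} if it is locally constant on the set where some locally Lipschitz solution with final value zero does not vanish. We call $\mu\in\mathcal S_\M$ a \emph{duality solution} of $\pt\mu+\px(a\mu)=0$ if $\int p(t)\,d\mu(t)$ is constant on $[0,\tau]$ for every $\tau\in(0,T]$ and every reversible $p$ with compact support in $x$. We use the following facts from the linear theory.

\begin{theorem}[{\cite[Section~4.3]{BJ}}]\label{thm:BJ}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $a_n\rightharpoonup a$ weakly-$*$ in $L^\infty((0,T)\times\R)$, with $\px a_n\le L$. Let $\mu_n$ be duality solutions for $a_n$ such that $\mu_n(0)$ is bounded in $\M_{loc}$ and converges weakly to $\mu^0$. Then $\mu_n$ converges in $\mathcal S_\M$ to the duality solution for $a$ with initial value $\mu^0$.
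\item There is a bounded Borel function $\hat a$, equal to $a$ a.e., such that every duality solution satisfies $\pt\mu+\px(\hat a\mu)=0$ and $\pt|\mu|+\px(\hat a|\mu|)\le0$ in $\D'$.
\end{enumerate}
\end{theorem}

Suppose that $a\in L^\infty(0,T;W^{1,\infty}(\R))$ has flow $X$. We say that $\mu$ is \emph{transported by $a$} if $\mu(t)=X(t,\cdot)_\#\mu(0)$. Such a $\mu$ is a distributional solution, and it is also a duality solution. Indeed, the map $(t,y)\mapsto(t,X(t,y))$ is bi-Lipschitz, so by the chain rule every locally Lipschitz solution $p$ is constant along $X$.

\begin{definition}[{\cite[Definition~1.7]{CMPZ}}]\label{def:sol}
A triple $(\rho,m,\pi)\in\mathcal S_L\times\mathcal S_\M\times\mathcal T_{BV}$ is a duality solution of \eqref{HC} with data $(\rho^0,m^0,\pi^0)$ if, for some $u\in L^\infty((0,T)\times\R)$ with $\px u\le\alpha\in L^1(0,T)$:
\begin{enumerate}[label=(\roman*)]
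\item $\pt\rho+\px(\rho u)=0$ in $\D'$, $\rho(0)=\rho^0$ and $0\le\rho\le1$;
\item $m$ is a duality solution of $\pt m+\px(mu)=0$ and $m(0)=m^0$;
\item $\pi\ge0$ and $(1-\rho)\pi=0$ a.e.;
\item $m=\rho u+\px\pi$ as measures.
\end{enumerate}
\end{definition}

None of these conditions involves $\pi^0$, so we also speak of a solution with data $(\rho^0,m^0)$.

\subsection{Main results}

Two further results relate Theorem~\ref{thm:main} to \cite{CMPZ}. Let $1\le\gamma_n\to\infty$ and $\bar\rho\in(0,1]$, and put
\[
\Pi_n(s)=\frac{\gamma_n}{\gamma_n+1}s^{\gamma_n+1},\qquad \lambda_n(s)=\gamma_ns^{\gamma_n+1}.
\]
In \eqref{AR} we then have $m_n:=\rho_nw_n=\rho_nu_n+\px\pi_n$ with $\pi_n=\Pi_n(\rho_n)$. A solution of \eqref{AR} is \emph{regular} if $\rho_n-\bar\rho\in C([0,T];H^3)$ and $u_n\in C([0,T];H^3)\cap L^2(0,T;H^4)$.

\begin{theorem}\label{thm:AR}
Let $\rho_n^0-\bar\rho$ and $u_n^0$ belong to $H^3(\R)$, with $\rho^0_n\ge r_n>0$. Define $w_n^0$ and $m_n^0$ as above, and set
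\[
M_n=\sup_\R\frac{\px w_n^0}{\rho_n^0},\qquad \underline\rho_n=\Big(M_nT+\frac1{r_n}\Big)^{-1}.
\]
Assume that $\rho_n^0\rightharpoonup\rho^0$ and $m_n^0\rightharpoonup m^0$ in $\M_{loc}$, and that
\begin{gather}
\|u_n^0\|_{L^\infty}+\|\rho_n^0u_n^0\|_{L^1}+\|m_n^0\|_{L^1}\le C,\label{A1}\\
\lambda_n(\rho_n^0)\,\px u_n^0\le\lambda_n(\underline\rho_n).\label{A2}
\end{gather}
\begin{enumerate}[label=(\alph*)]
\item The pair $(\rho^0,m^0)$ satisfies the hypotheses of Theorem~\ref{thm:main} for suitable $u^0$ and $\pi^0$. In particular it admits a duality solution.
\item Let $(\rho_n,u_n)$ be regular solutions of \eqref{AR} with these data. Then $\px u_n\le1$. Moreover $\rho_nu_n$ and $m_n$ are bounded in $L^\infty_tL^1_x$, $\rho_n$ is bounded in $L^\infty_{t,x}$, and $u_n$ and $\pi_n$ are bounded in $L^\infty_tW^{1,1}_{loc}$. A subsequence of $(\rho_n,m_n,\pi_n)$ converges to a duality solution with data $(\rho^0,m^0)$, and $\pt|\mu|+\px(\hat u|\mu|)\le0$ for $\mu=\rho$ and $\mu=m$.
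\end{enumerate}
\end{theorem}

These are the hypotheses and conclusions of \cite[Theorem~1.12]{CMPZ}, except that we need neither an upper bound on $\rho_n^0$ nor the convergence of $r_n$ and $\px\pi_n^0$. The existence of regular solutions is a separate result \cite[Theorem~1.10]{CMPZ}, and none of our proofs uses it. Theorem~\ref{thm:main} reaches more data than Theorem~\ref{thm:AR}, since \eqref{A1} forces $m^0$ to be a finite measure. The next result shows that \eqref{C1} and \eqref{C2} cannot be weakened.

\begin{proposition}\label{prop:nec}
If $(\rho^0,m^0)$ admits a duality solution with $\px u\le L$ for a constant $L\ge0$, then \eqref{C1} and \eqref{C2} hold for some $u^0\in L^\infty$ and $\pi^0\in BV_{loc}$.
\end{proposition}

\subsection{Outline of the paper}

Section~\ref{sec:rods} constructs the rods and Section~\ref{sec:est} estimates them. Theorem~\ref{thm:main} is proved in Section~\ref{sec:exist}, and its proof uses nothing after that point. Theorem~\ref{thm:AR} is proved in Section~\ref{sec:AR} and Proposition~\ref{prop:nec} in Section~\ref{sec:final}.

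\section{Global existence of approximate solutions for \texorpdfstring{$n$}{n} fixed}\label{sec:rods}

Assume \eqref{C1}--\eqref{C3} and set $U=\|u^0\|_{L^\infty}$. Since $|\px f|=2(\px f)_+-\px f$, we have
\begin{equation}\label{var}
|f|\le U,\quad \px f\le L\qquad\Longrightarrow\qquad \Var(f;[b,c])\le2L(c-b)+2U.
\end{equation}
In particular $u^0\in BV_{loc}$. We take $u^0$ and $\pi^0$ to be right-continuous.

\subsection{The initial configuration}

Fix $n\ge2$, and let $h=n^{-2}$ and $\sigma_n=\max(\rho^0,1/n)$. Define points $a_i$ by
\[
a_0=-n,\qquad \int_{a_i}^{a_{i+1}}\sigma_n\,dx=h,
\]
and let $N$ be the last index with $a_N\le n$. Then $h\le a_{i+1}-a_i\le1/n$. Put
\[
v_i^0=u^0(a_i)\quad(0\le i\le N),\qquad \theta_i^0=\inf_{[a_i,a_{i+1})}\pi^0\quad(0\le i<N),\qquad \theta_{-1}^0=\theta_N^0=0.
\]
If $\theta_i^0>0$, then $\pi^0>0$ on all of $[a_i,a_{i+1})$. So \eqref{C1} and \eqref{C2} give
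\begin{gather}
v_{i+1}^0-v_i^0\le L(a_{i+1}-a_i),\label{init1}\\
\theta_i^0>0\quad\Longrightarrow\quad a_{i+1}-a_i=h\ \text{ and }\ v_{i+1}^0\le v_i^0.\label{init2}
\end{gather}

\subsection{The dynamics}

Consider rods $0,\dots,N$ of length and mass $h$, with positions $x_i(t)$ and velocities $v_i(t)$, starting from $a_i$ and $v_i^0$. Rods $i$ and $i+1$ \emph{touch} if $x_{i+1}-x_i=h$. The rods are grouped in clusters of consecutive touching rods with a common velocity, and at first each rod is its own cluster.

Whenever a cluster $A$ touches its right neighbour $B$ and is strictly faster, we merge the two and give all their rods the mean of their velocities. We do this one pair at a time, in any order, until no such pair remains. This may already happen at $t=0$. Between mergers the rods move at constant velocity. There are at most $N$ mergers, so the motion is defined for all $t\ge0$, and always $x_{i+1}-x_i\ge h$. We take $v_i$ to be right-continuous. The basic fact is that
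\begin{equation}\label{merge}
\text{a merger lowers the velocities in $A$, raises those in $B$, and preserves their sum.}
\end{equation}

The impulse that has passed from rod $i$ to rod $i+1$, and the discrete potential, are
\[
P_i(t)=h\sum_{j\le i}\big(v_j^0-v_j(t)\big),\qquad \theta_i(t)=\theta_i^0+P_i(t)\qquad(-1\le i\le N).
\]
Thus $\theta_{-1}=\theta_N=0$, and
\begin{equation}\label{weights}
hv_i(t)+\theta_i(t)-\theta_{i-1}(t)=hv_i^0+\theta_i^0-\theta_{i-1}^0\qquad(0\le i\le N).
\end{equation}

\subsection{The Eulerian fields}

Call $I_i(t)=[x_i(t),x_{i+1}(t))$, $0\le i<N$, the \emph{cells}. Let $u_n(t,\cdot)$ take the value $v_i(t)$ at $x_i(t)$, be affine on each cell, and be constant on each of the two outer half-lines. Define
\[
\rho_n=\sum_{i<N}\frac h{|I_i|}\one_{I_i},\qquad \pi_n=\sum_{i<N}\theta_i\one_{I_i},\qquad q_n=h\sum_{i\le N}v_i\,\delta_{x_i},\qquad m_n=q_n+\px\pi_n.
\]
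Clearly $0\le\rho_n\le1$. For fixed $n$, the field $u_n$ is Lipschitz in $x$, uniformly in $t$, and its flow maps $I_i(0)$ affinely onto $I_i(t)$. By \eqref{weights}, $m_n$ is a sum of Dirac masses at the points $x_i(t)$ with weights independent of time. Hence \emph{$\rho_n$ and $m_n$ are transported by $u_n$}.

\section{Uniform estimates}\label{sec:est}

\subsection{Estimates for the velocity}

\begin{lemma}\label{lem:vel}
We have $|u_n|\le U$, $\px u_n\le L$ and $\sum_i|v_i(t)|\le\sum_i|v_i^0|$. Moreover, no merger increases $(v_{i+1}-v_i)_+$.
\end{lemma}

\begin{proof}
Averaging increases neither $\max_i|v_i|$ nor $\sum_i|v_i|$. Let $d_i=v_{i+1}-v_i$ and consider a merger of $A$ and $B$. If $i$ and $i+1$ both lie in $A\cup B$, then $d_i$ becomes zero. If only $i+1$ does, then $i+1\in A$, so $v_{i+1}$ decreases. If only $i$ does, then $i\in B$, so $v_i$ increases. In no case does $(d_i)_+$ increase.

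Now suppose $d_i(t)>0$. Then $d_i$ was positive at all earlier times, so the cell $I_i$ has grown. By \eqref{init1},
\[
d_i(t)\le v_{i+1}^0-v_i^0\le L(a_{i+1}-a_i)\le L|I_i(t)|.
\]
This says that $\px u_n\le L$.
\end{proof}

\subsection{Estimates for the momentum}

\begin{lemma}\label{lem:mom}
The measures $\rho_n(0)$ and $m_n(0)$ are bounded in $\M_{loc}$ and converge weakly to $\rho^0$ and $m^0$. Moreover $m_n-\rho_nu_n-\px\pi_n\to0$ in $\D'((0,T)\times\R)$.
\end{lemma}

\begin{proof}
Let $\sigma\ge0$ have mass $h$ on every cell. Comparing $f$ with $f(x_i)$ on $I_i$ gives
\begin{equation}\label{quad}
\Big|h\sum_{i=0}^Nf(x_i)-\int_{x_0}^{x_N}\sigma f\,dx\Big|\le h\big(\Var(f;[x_0,x_N])+\sup|f|\big).
\end{equation}
Let $\phi$ be a test function. The choice $\sigma=\rho_n(t)$, $f=\phi u_n(t)$, together with \eqref{var}, shows that $q_n-\rho_nu_n\to0$. This is the last claim.

At $t=0$, the choices $\sigma=\rho_n(0)$ and $\sigma=\sigma_n$ with $f=\phi$ show that $\rho_n(0)\rightharpoonup\rho^0$. By \eqref{weights},
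\[
m_n(0)=h\sum_iv_i^0\delta_{a_i}+\px\Big(\sum_i\theta_i^0\one_{[a_i,a_{i+1})}\Big).
\]
The first term has mass at most $U(2R+h)$ on $[-R,R]$. It tends to $\rho^0u^0$ by \eqref{quad} with $\sigma=\sigma_n$, $f=\phi u^0$. The step function in the second term lies between $0$ and $\pi^0$, and tends to $\pi^0$ at every continuity point. For large $n$, its variation on $[-R,R]$ is at most that of $\pi^0$ on $[-R-1,R+1]$. So the second term is bounded in $\M_{loc}$ and tends to $\px\pi^0$.
\end{proof}

\subsection{Estimates for the potential}

\begin{lemma}\label{lem:excl}
We have $\pi_n\ge0$ and $(1-\rho_n)\pi_n=0$.
\end{lemma}

\begin{proof}
By \eqref{merge}, a merger changes $P_i$ only if $i$ and $i+1$ both lie in $A\cup B$. In that case $P_i$ increases, by the momentum lost in $\{j\in A:j\le i\}$ if $i\in A$, and by the momentum gained in $\{j\in B:j>i\}$ if $i\in B$. Hence $P_i\ge0$, and $P_i>0$ only if rods $i$ and $i+1$ are in the same cluster.

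If $\theta_i^0>0$, then \eqref{init2} and Lemma~\ref{lem:vel} give $v_{i+1}\le v_i$ at all times, so $I_i$ keeps its minimal length $h$. Thus $\theta_i\ge0$, and $\theta_i>0$ implies $\rho_n=1$ on $I_i$.
\end{proof}

\begin{lemma}\label{lem:BV}
The sequence $\pi_n$ is bounded in $L^\infty(0,T;BV_{loc}(\R))$.
\end{lemma}

\begin{proof}
The measure $m_n$ is transported at speed at most $U$ from locally bounded data, and $q_n(t)$ has mass at most $U(2R+h)$ on $[-R,R]$. So $\px\pi_n=m_n-q_n$ is bounded in $L^\infty(0,T;\M_{loc})$. It remains to bound $\pi_n(t)$ at one point of a fixed compact interval. This is the only use of \eqref{C3}.

Suppose $\rho^0u^0\in L^1$. By Lemma~\ref{lem:vel}, by \eqref{quad} with $\sigma=\sigma_n$ and $f=|u^0|$, and by \eqref{var},
\[
\tfrac12P_i\le h\sum_j|v_j^0|\le\|\rho^0u^0\|_{L^1}+2U+h(4Ln+3U)\le C.
\]
So $\pi_n\le\pi^0(0)+2C$ on the cell that initially contains $0$. This cell stays in $\{|x|\le1+UT\}$.

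Otherwise, choose $R$ with $\int_{-R}^R(1-\rho^0)\,dx>2UT$. Let $a_j$ be the last node with $a_j\le-R$ and $a_k$ the first with $a_k\ge R$. For large $n$ and all $t\le T$,
\[
x_k(t)-x_j(t)-(k-j)h\ge\int_{a_j}^{a_k}(1-\sigma_n)\,dx-2UT>0.
\]
So some cell between $x_j(t)$ and $x_k(t)$ is longer than $h$. It lies in $\{|x|\le R+1+UT\}$, and $\pi_n(t)$ vanishes on it by Lemma~\ref{lem:excl}.
\end{proof}

\section{The limit passage}

\subsection{Existence of duality solutions}\label{sec:exist}

\begin{proposition}\label{prop:limit}
Let $\rho_n\ge0$ and $m_n$ be transported by $u_n\in L^\infty(0,T;W^{1,\infty}(\R))$, and let $\pi_n\ge0$. Assume that:
\begin{enumerate}[label=(\alph*)]
\item $|u_n|\le U$, $\px u_n\le L$ and $\limsup_n\|\rho_n\|_{L^\infty}\le1$;
\item $\pi_n$ is bounded in $L^\infty(0,T;BV_{loc})$;
\item $(1-\rho_n)\pi_n\to0$ and $m_n-\rho_nu_n-\px\pi_n\to0$ in $\D'$;
\item $\rho_n(0)$ and $m_n(0)$ are bounded in $\M_{loc}$ and converge weakly to $\rho^0$ and $m^0$.
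\end{enumerate}
Then, along a subsequence, $\rho_n\to\rho$ and $m_n\to m$ in $\mathcal S_\M$, while $u_n\rightharpoonup u$ and $\pi_n\rightharpoonup\pi$ weakly-$*$ in $L^\infty_{loc}$. The limit is a duality solution of \eqref{HC} with data $(\rho^0,m^0)$, and $|u|\le U$, $\px u\le L$.
\end{proposition}

\begin{proof}
Extract weak-$*$ limits $u$ and $\pi$. Then $|u|\le U$, $\px u\le L$ and $\pi\ge0$. By Theorem~\ref{thm:BJ}(a), $\rho_n$ and $m_n$ converge in $\mathcal S_\M$ to duality solutions $\rho$ and $m$ for the velocity $u$, with data $\rho^0$ and $m^0$. This gives (ii) of Definition~\ref{def:sol}. Also $0\le\rho\le1$, and hence $\rho\in\mathcal S_L$.

The primitives $F_n(t,x)=\int_0^x(\rho_n-\rho)(t,y)\,dy$ are equi-Lipschitz in $x$ and tend to zero pointwise. So for each $t$ they tend to zero locally uniformly in $x$. Let $f_n$ be either $u_n$ or $\pi_n$, with limit $f$. By \eqref{var} and (b), $f_n$ is bounded in $L^\infty(0,T;BV_{loc})$. For a test function $\phi$, dominated convergence in $t$ gives
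\[
\iint\phi\,(\rho_nf_n-\rho f)=\iint\phi\rho\,(f_n-f)-\int_0^T\big\langle\px(\phi f_n),F_n\big\rangle\,dt\longrightarrow0.
\]
Thus $\rho_nu_n\to\rho u$ and $\rho_n\pi_n\to\rho\pi$ in $\D'$. The continuity equation and (c) now pass to the limit, which gives (i), (iii) and (iv). Finally $\pi\in\mathcal T_{BV}$, because $\pi$ is bounded on each set $(0,T)\times[-R,R]$ and $\px\pi=m-\rho u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:vel}--\ref{lem:BV}, the fields of Section~\ref{sec:rods} satisfy the hypotheses of Proposition~\ref{prop:limit}.
\end{proof}

\subsection{The Aw--Rascle data and their limit}\label{sec:AR}

From now on the index $n$ refers to Theorem~\ref{thm:AR}. We begin with two observations.

\begin{lemma}\label{lem:power}
Let $\varrho_n\in C^1(\R)$ be positive, tend to $\bar\rho$ at infinity, and satisfy $\|\px\Pi_n(\varrho_n)\|_{L^1}\le C$. Then
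\[
\Pi_n(\varrho_n)\le1+C,\qquad \varrho_n\le1+\varepsilon_n,\qquad |1-\varrho_n|\,\Pi_n(\varrho_n)\le\gamma_n^{-1}+(1+C)\varepsilon_n,
\]
where $\varepsilon_n=(2+2C)^{1/(\gamma_n+1)}-1\to0$.
\end{lemma}

\begin{proof}
Integrating from $-\infty$, where $\Pi_n(\bar\rho)\le1$, gives the first bound, and the second follows. For the third, use these two bounds where $\varrho_n>1$, and $(1-s)s^{\gamma_n+1}\le1/\gamma_n$ for $s\in[0,1]$.
\end{proof}

\begin{lemma}\label{lem:closed}
Let $\rho_k$, $u_k$, $\pi_k$ be functions on $\R$. Suppose that $\rho_k$ is bounded in $L^\infty$, that $\pi_k\ge0$ is bounded in $BV_{loc}$, that $|u_k|\le U$, and that $g_k:=(\px u_k)_+\le L$. Suppose also that, in $\D'(\R)$,
\[
\rho_k\to\rho^0,\qquad \rho_ku_k+\px\pi_k\to m^0,\qquad (1-\rho_k)\pi_k\to0,\qquad g_k\pi_k\to0.
\]
Then \eqref{C1} and \eqref{C2} hold for some $u^0$ and $\pi^0$, with $\|\rho^0u^0\|_{L^1}\le\sup_k\|\rho_ku_k\|_{L^1}$.
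\end{lemma}

\begin{proof}
By \eqref{var} and Helly's theorem we may assume that $u_k\to u^0$ and $\pi_k\to\pi^0$ in $L^1_{loc}$, while $\rho_k\rightharpoonup\rho^0$ and $g_k\rightharpoonup g$ weakly-$*$ in $L^\infty$. All the products then pass to the limit. This gives \eqref{C1} and the $L^1$ bound. It also gives $\px u^0\le g\le L$ and $g\pi^0=0$, hence \eqref{C2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AR}(a)]
Note that $r_n\le\bar\rho\le1$, and that $M_n\ge0$ because $\px w_n^0$ vanishes at infinity. Hence $\underline\rho_n\le r_n\le1$. By \eqref{A1}, Lemma~\ref{lem:power} applies to $\rho_n^0$, and in particular $0\le\rho^0\le1$. By \eqref{A2}, the functions $g_n=(\px u_n^0)_+$ satisfy
\[
g_n\le1,\qquad g_n\,\Pi_n(\rho_n^0)\le\underline\rho_n^{\,\gamma_n+1}.
\]
If $\underline\rho_n^{\,\gamma_n+1}\to0$, Lemma~\ref{lem:closed} gives \eqref{C1}--\eqref{C3}.

Otherwise $\underline\rho_n\to1$ along a subsequence, so that $r_n\to1$ and $M_n\to0$. Then $\rho_n^0\to1$ uniformly, $w_n^0\rightharpoonup m^0$, and $\px w_n^0\le M_n\rho_n^0\to0$. Thus $m^0$ is a finite measure with $\px m^0\le0$, which forces $m^0=0$. In this case \eqref{C1}--\eqref{C3} hold with $u^0=\pi^0=0$.
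\end{proof}

The maximum principles in the next proof are those of \cite{CNPZ,Meh,CMPZ}, and the quantity $V$ goes back to \cite{CDNP}. The shortening comes from Lemma~\ref{lem:power} and Proposition~\ref{prop:limit}.

\begin{proof}[Proof of Theorem~\ref{thm:AR}(b)]
Drop the index $n$, and write $D=\pt+u\px$, $\lambda=\lambda(\rho)$ and $V=\lambda\px u$. Since $u$ is Lipschitz in $x$, the fields $\rho$ and $m$ are transported by $u$, and $\inf\rho>0$. Along the flow $X(t,y)$, both $w$ and $\rho\,\partial_yX$ are constant. Hence so is $\px w/\rho$, and $\px w/\rho\le M$. Using $\px\rho^\gamma=-\lambda\px(1/\rho)$ and $D\lambda=-(\gamma+1)V$, we obtain from \eqref{AR}
\begin{align*}
Du-\rho^{-1}\px(\lambda\px u)&=0,\\
D(1/\rho)-\rho^{-1}\px\big(\lambda\px(1/\rho)\big)&=\px w/\rho\le M,\\
DV-\lambda\px(\rho^{-1}\px V)&=-(\gamma+2)\lambda(\px u)^2\le0.
\end{align*}
Each of $f=\pm u$, $1/\rho$, $V$ therefore satisfies an inequality
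\[
\pt f+b\,\px f-d\,\px^2f\le K,
\]
where $K\ge0$ is a constant, $b$, $d$ and $\px d$ are bounded, and $\inf d>0$. Up to an additive constant, each $f$ lies in $H^1_tL^2_x\cap L^2_tH^2_x$. Testing with $(f-\sup f(0)-Kt)_+$ and applying Gronwall's lemma gives $f\le\sup f(0)+Kt$. With \eqref{A1} and \eqref{A2}, this yields
\[
|u|\le C,\qquad \rho\ge\underline\rho,\qquad V\le\lambda(\underline\rho)\le\lambda(\rho).
\]
The last inequality says that $\px u\le1$. By \eqref{var}, $u$ is then bounded in $L^\infty_tW^{1,1}_{loc}$.

Transport preserves $\|m\|_{L^1}$. For $S(s)=\sqrt{s^2+\delta^2}-\delta$, the equation for $u$ gives
\[
\frac d{dt}\int\rho S(u)\,dx=-\int S''(u)\lambda(\px u)^2\,dx\le0.
\]
Letting $\delta\to0$, we get $\|\rho u(t)\|_{L^1}\le\|\rho^0_nu^0_n\|_{L^1}$. So $\px\pi=m-\rho u$ is bounded in $L^\infty_tL^1_x$, and Lemma~\ref{lem:power} applies at every time. This proves the remaining bounds, and with them all the hypotheses of Proposition~\ref{prop:limit}. The limits $\rho$ and $m$ are both duality solutions for $u$, so the entropy inequalities follow from Theorem~\ref{thm:BJ}(b).
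\end{proof}

\section{Final discussion on the hypotheses}\label{sec:final}

\subsection{Some compatibility is needed}

Let $(\rho,m,\pi)$ be any duality solution with $\rho^0=0$, and let $U=\|u\|_{L^\infty}$. Take a smooth nonincreasing $\phi\ge0$ on $[0,\infty)$ with compact support. The continuity equation shows that $\int\rho(t,x)\,\phi(|x|+Ut)\,dx$ is nonincreasing in $t$, so $\rho\equiv0$. Then $\pi=0$ by (iii), $m=0$ by (iv), and $m^0=0$ by continuity in time. Thus the data $\rho^0=0$, $m^0\ne0$ admit no solution.

\subsection{Necessity of the compatibility conditions}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
For almost every $t$, conditions (iii) and (iv) and the bounds on $u$, $\px u$ and $\pi$ hold at time $t$, and $t$ is a Lebesgue point of $s\mapsto\rho u(s)\in L^1_{loc}(\R)$. Fix such a $t$. Let $x$ be a continuity point of $\pi(t)$ with $\pi(t,x)>0$. Then $\rho(t)=1$ on an open interval $J$ containing $x$. For $0\le\phi\in C_c^1(J)$, the function $s\mapsto\int\phi\rho(s)\,dx$ is maximal at $s=t$. Its derivative there, which equals $\int\phi'u(t)\,dx$, therefore vanishes. Hence $u(t)$ is constant on $J$.

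It follows that $\pi(t)\,(\px u(t))_+=0$ a.e. Now apply Lemma~\ref{lem:closed} to $(\rho,u,\pi)(t_k)$ along a sequence of such times $t_k\to0$.
\end{proof}

Consequently, when $\int_\R(1-\rho^0)\,dx=\infty$, a duality solution with $\px u$ bounded above exists if and only if \eqref{C1} and \eqref{C2} hold for some $u^0$, $\pi^0$ and $L$. We do not claim that \eqref{C3} is optimal, and we have not characterised the data that admit solutions with unbounded $\alpha\in L^1(0,T)$.

\end{document}
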